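\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\P{{\mathbf{P}}}
\def\CC{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\N{{\mathcal{N}}}
\def\OO{{\mathcal{O}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{section}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\epf}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Deformations of Hirzebruch--Kummer manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
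A hyperplane arrangement and an exponent $n$ determine a projective manifold, the Hirzebruch--Kummer covering of the wonderful model. We decide when all deformations of this manifold come from the arrangement. For a $3$-connected arrangement of any rank $\ell\ge3$ and any $n>\ell$, the Kuranishi space equals the realization space of the arrangement if and only if an explicit condition on circuits holds. Rigid arrangements satisfy the condition. Hence the rigidity conjecture of Bauer and Catanese, posed for line arrangements, holds for $3$-connected arrangements in every dimension. We also show that the Kummer coverings of $\overline{M}_{0,m}$ are infinitesimally rigid for all $m\ge5$ and $n\ge4$.
\end{abstract}

\section{Introduction}

Let $V=\CC^\ell$ with $\ell\ge3$, and let $\A$ be an essential arrangement of linear hyperplanes $H=\ker\alpha_H$ in $V$. For $\B\subset\A$, let $W_\B\subset V^*$ be the span of the $\alpha_H$ with $H\in\B$, call $\dim W_\B$ the rank of $\B$, and put
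$$
R(\B):=\Big\{r\in\CC^\B\ \Big|\ \sum_{H\in\B}r_H\alpha_H=0\Big\}\subset\CC^\A .
$$
A \textbf{circuit} is a minimal subset $C$ with $R(C)\ne0$. We fix a generator $r^C$ of $R(C)$. A \textbf{flat} is a subset $F$ containing every $H$ with $\alpha_H\in W_F$. A nonempty subset is \textbf{connected} if it has no partition into two nonempty parts with independent spans. We always assume that $\A$ is connected.

\begin{define}
Let $n\ge2$, and let $X\to\P(V)$ be the minimal wonderful model of $\A$ \cite{DP}. The \textbf{Hirzebruch--Kummer manifold} $Y=Y_n(\A)$ is the normalization of $X$ in the field obtained by adjoining the $n$-th roots of all $\alpha_H/\alpha_K$ for $H,K\in\A$.
\end{define}

It is a smooth projective variety of dimension $\ell-1$, and $Y\to X$ is a Galois covering with group $G=\mu_n^\A/\mu_n$. Hirzebruch introduced these coverings for $\ell=3$ in order to construct ball quotients \cite{Hi}, and Hunt studied such coverings in dimension three \cite{Hu}.

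Let $\Def(Y)$ be the Kuranishi space of $Y$. Let $\Def(\A)$ be the germ at $\A$ of the realization scheme of its matroid, modulo projective equivalence. We call $Y$ (resp.\ $\A$) \textbf{rigid} if this germ has dimension zero, and \textbf{infinitesimally rigid} if it is a reduced point. Deforming $\A$ deforms $Y$, which gives a morphism
$$
h:\Def(\A)\longrightarrow\Def(Y).
$$
The problem is to decide when $h$ is an isomorphism.

Deformations of abelian coverings with sufficiently ample branch data were described by Fantechi and Pardini \cite{FP}, and Vakil used this description for Murphy's law \cite{V}. It does not apply here, because the branch divisor is fixed and contains exceptional divisors. B\"ohning, Graf von Bothmer and Pignatelli \cite{BBP} treated another abelian covering, branched along a particular line configuration. The closest earlier result is the following.

\begin{theorem}[\cite{BC1}]\label{BC}
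If $\A$ is the complete quadrangle in $\P^2$ and $n\ge4$, then $Y_n(\A)$ is infinitesimally rigid.
\end{theorem}

Bauer and Catanese conjectured that $Y_n(\A)$ is rigid for large $n$ whenever $\A$ is a rigid line arrangement. Under a further hypothesis on $\A$, they proved the equisingular rigidity of its singular model \cite{BC2}.

In this article we treat all ranks, and we do not assume that $\A$ is rigid. We need two notions. The first is Tutte's. The second is a variant of the formality of Falk and Randell \cite{FR}.

\begin{define}\label{taut}
(1) $\A$ is \textbf{$3$-connected} if
$\dim(W_\B\cap W_{\B'})\ge\min\{2,|\B|,|\B'|\}$
for every partition $\A=\B\sqcup\B'$.

(2) Let $H,K\in\A$ be distinct. A circuit $C$ \textbf{avoids} $(H,K)$ if $H\notin C$ and $W_C$ does not contain both $\alpha_H$ and $\alpha_K$.

(3) $\A$ is \textbf{$c$-taut} if, for all distinct $H,K\in\A$, the space $R(\A\setminus\{H\})$ is spanned by the $r^C$ such that $C$ avoids $(H,K)$ and $|C|\le c$. It is \textbf{taut} if it is $c$-taut for some $c$.
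\end{define}

A circuit avoiding a pair has at most $\ell$ elements, so taut is the same as $\ell$-taut. Our first main result is as follows.

\begin{theorem}\label{vanish}
Let $\A$ be $3$-connected and $c$-taut, and let $n>c\ge3$. Then $G$ acts trivially on $H^1(Y,T_Y)$.
\end{theorem}

Our second main result shows that tautness is exactly the right condition.

\begin{theorem}\label{main}
Let $\A$ be $3$-connected and $n>\ell$. The following are equivalent:
\begin{itemize}
\item[(1)] $\A$ is taut.
\item[(2)] $G$ acts trivially on $H^1(Y,T_Y)$.
\item[(3)] $h:\Def(\A)\to\Def(Y)$ is an isomorphism.
\end{itemize}
The implications $(3)\Leftrightarrow(2)\Rightarrow(1)$ hold for all $n\ge4$.
\end{theorem}

Rigid $3$-connected arrangements turn out to be taut. This has the following consequences.

\begin{cor}\label{rigid}
Let $\A$ be $3$-connected and $n>\ell$. Then $Y_n(\A)$ is rigid (resp.\ infinitesimally rigid) if and only if $\A$ is. In particular, $Y_n(\A)$ is rigid for every rigid arrangement of at least six lines in $\P^2$ and every $n\ge4$.
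\end{cor}

\begin{cor}\label{braid}
Let $\A$ be the braid arrangement of rank $\ell\ge3$, so that $X=\overline M_{0,\ell+2}$. Then $Y_n(\A)$ is infinitesimally rigid for every $n\ge4$.
\end{cor}

Some connectivity is needed in Corollary \ref{rigid}: four general lines are rigid, but they give the Fermat surfaces. Theorem \ref{BC} is the case $\ell=3$ of Corollary \ref{braid}. We do not know whether the bound $n>\ell$ in Theorem \ref{main} can be lowered when $\ell\ge4$.

\begin{example}
(1) Let $t\in\CC^*$ not be a root of unity, and let $\A$ be defined by
$$
xyz\prod_{i=-1}^1(x-t^iy)(y-t^iz)(z-t^ix)=0.
$$
It is $3$-connected, and $\Def(\A)$ is a smooth curve with parameter $t$. To see that $\A$ is taut, it suffices to build each $\A\setminus\{H\}$ from a basis, adding one line at a time through a circuit whose span misses $\alpha_H$.

For $\alpha_H=z$, start from $x,y,x-z$ and add the $x-t^jy$, then the $y-t^jz$, then the remaining $x-t^jz$. For $\alpha_H=x-t^iy$, start from $x,y,z$ and add the other two pencils. Then add each $x-t^jy$ with $j\ne i$ by means of $x-t^jz$ and $y-z$. The other cases are symmetric. Hence $\Def(Y_n(\A))$ is a smooth curve for all $n\ge4$.

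(2) A generic arrangement of at least $\ell+2$ hyperplanes is $3$-connected but not taut. Here $Y$ is a smooth complete intersection of Fermat hypersurfaces.
\end{example}

In the proof of Theorem \ref{vanish}, each circuit gives a map from $Y$ to a Fermat hypersurface, and we show that these maps survive a non-invariant deformation. This step is modelled on the persistence of irrational pencils, due to Siu and Beauville (see \cite{C}). The main work is to glue the surviving maps.

The article is organized as follows. In \S2 we collect facts on $Y$ and its vector fields. We prove Theorem \ref{vanish} in \S3 and Theorem \ref{main} in \S4. The two corollaries are proved in \S5.

\section{Preliminaries}

From now on $n\ge4$. Let
$$
Z=Z(\A):=\Big\{u\in\P(\CC^\A)\ \Big|\ \sum_Hr_Hu_H^n=0\ \ (\forall r\in R(\A))\Big\}.
$$
Setting $\alpha_H=u_H^n$ makes $Z$ a finite covering of $\P(V)$. It is a complete intersection, and it is smooth over the points lying on at most one hyperplane. So it is irreducible and projectively normal, and there is a birational morphism $Y\to Z$. The same statements on $Z$ hold in rank two. We write $\OO(1)$ for the pull-back of $\OO_Z(1)$, and $\OO_X(1)$ for the pull-back of $\OO_{\P(V)}(1)$ to $X$.

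\begin{theorem}[\cite{DP}]\label{wonderful}
The boundary $D$ of $X$ has simple normal crossings. Its components $D_F$ correspond to the connected flats $F\ne\A$, and they have the following properties.
\begin{itemize}
\item[(1)] $X$ dominates the blow-up of $\P(\bigcap_{H\in F}H)$, and $D_F$ is the strict transform of the exceptional divisor.
\item[(2)] The divisor of $\alpha_H$ is $\sum_{F\ni H}D_F$.
\item[(3)] For $p\in X$ put $\N_p:=\{F\mid p\in D_F\}$. Pairwise incomparable members of $\N_p$ have independent spans.
\end{itemize}
\end{theorem}

For $F\in\N_p\cup\{\A\}$ choose $H_F\in F$ lying in no smaller member. If $F^+$ is the smallest member strictly containing $F\in\N_p$, then $\alpha_{H_F}/\alpha_{H_{F^+}}$ is a local equation of $D_F$ at $p$. Hence, locally analytically, $Y$ is obtained by taking the $n$-th roots of local equations of the $D_F$. In particular $Y$ is smooth. Let $E_F\subset Y$ be the reduced preimage of $D_F$, and put $E:=\sum_{|F|>1}E_F$.

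Put $\omega_{KL}:=d\log(u_K/u_L)$. For any spanning subset $\B\subset\A$, the rule $\omega_{KL}(\zeta)=\varphi_K-\varphi_L$ identifies the rational vector fields $\zeta$ on $Y$ with the tuples $(\varphi_K)_{K\in\B}$ of rational functions, modulo a common summand, such that
\begin{equation}\label{tuple}
\sum_Kr_K\alpha_K\varphi_K=0\qquad(\forall r\in R(\B)).
\end{equation}

\begin{lemma}\label{regular}
A rational vector field $\zeta$ is regular at the generic points of $E_F$ if and only if, at these points, $\omega_{KL}(\zeta)$ is regular when $K,L$ are both in $F$ or both outside $F$, and has at most a simple pole otherwise.
\end{lemma}

\pf Take a basis $H_1,\ldots,H_s$ of $F$ and extend it to a basis of $\A$ by $L_1,\ldots,L_{\ell-s}$. The units $u_{H_i}/u_{H_1}$ and $u_{L_j}/u_{L_1}$ for $i,j>1$, together with the local equation $u_{H_1}/u_{L_1}$ of $E_F$, give local coordinates. \epf

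The same coordinates identify the local sections of $T_X(-\log D)$ with the tuples of regular functions on $X$ satisfying \eqref{tuple}. They also show that $H^1(Y,T_Y)^G=H^1(X,T_X(-\log D))$.

\begin{lemma}\label{novector}
Let $\B$ be connected of rank at least two, and let $Y'\to Z(\B)$ be a birational morphism from a smooth projective variety. Then $H^0(Y',T_{Y'}(-j))=0$ for all $j\ge0$.
\end{lemma}

\pf Let $\zeta$ be a section. Then $q_{KL}:=u_Ku_L\,\omega_{KL}(\zeta)$ is a form of degree $2-j$ in $u$, and $q_{HK}u_L+q_{KL}u_H+q_{LH}u_K=0$. This identity has degree less than $n$, so it holds in the polynomial ring. Since $|\B|\ge3$, exactness of the Koszul complex gives $q_{KL}=m_Ku_L-m_Lu_K$ with $\deg m_K=1-j$.

By \eqref{tuple}, the form $\sum r_Ku_K^{n-1}m_K$ vanishes on $Z(\B)$ for all $r\in R(\B)$. Every $K$ lies in a circuit, so all $m_K$ vanish if $j>0$. If $j=0$, this form is a combination of $n$-th powers of variables. Hence $m_K=c_Ku_K$, and $c_K$ is constant on every circuit. It is therefore constant on $\B$, and $\zeta=0$. \epf

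\begin{lemma}\label{nopole}
$H^0(Y,T_Y(*E)/T_Y)=0$, where $T_Y(*E)$ allows poles of any order along $E$.
\end{lemma}

\pf Suppose that there is a nonzero section. Let $j_F$ be its largest pole order along the components of $E_F$, and let $F$ be minimal with $j_F>0$. The leading coefficient is a nonzero section of $T_Y(\sum j_{F'}E_{F'})|_{E_F}$.

Let $\Phi$ be a connected component of a general fiber of $E_F\to\P(\bigcap_{H\in F}H)$. It is smooth, and it meets $E_{F'}$ only if $F'\subset F$. The ratios of the $u_L$ with $L\notin F$ are constant on $\Phi$, so the $u_H$ with $H\in F$ define a birational morphism $\Phi\to Z(F)$. Since these $u_H$ generate the ideal of $E_F$ near $\Phi$, the bundle $\OO(E_F)|_\Phi$ is the pull-back $\OO_\Phi(-1)$ of $\OO_{Z(F)}(-1)$.

Thus $T_Y|_\Phi\otimes\OO_\Phi(-j_F)$ has a nonzero section for some $\Phi$. But $T_Y|_\Phi$ is filtered by $T_\Phi$, a trivial bundle and $\OO_\Phi(-1)$. This contradicts Lemma \ref{novector}. \epf

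We use the following two results on positivity.

\begin{theorem}[\cite{Ko}, \cite{S}]\label{positive}
Let $f:Y\to B$ be a surjective morphism of smooth complex projective varieties. Then $R^jf_*\omega_{Y/B}$ is torsion-free and weakly positive for all $j$. In particular, its torsion-free quotients have nonnegative degree with respect to any ample class.
\end{theorem}

\begin{theorem}[\cite{Y}, \cite{Kob}]\label{stable}
If $B$ is a smooth projective variety with $\omega_B$ ample, then $T_B$ is semistable with respect to $\omega_B$. In particular, its nonzero subsheaves have negative degree.
\end{theorem}

Finally, we record two consequences of $3$-connectedness.

\begin{lemma}\label{three}
Let $\A$ be $3$-connected.
\begin{itemize}
\item[(1)] For distinct $H,K$, the set $\A\setminus\{H,K\}$ spans $V^*$. Hence $R(\A)=R(\A\setminus\{H\})+R(\A\setminus\{K\})$.
\item[(2)] Let $H\in\A$ and $(c_L)\in\CC^\A$. If $\sum_Lr_Lc_L\alpha_L\in\CC\alpha_H$ for all $r\in R(\A)$, then $c_L$ is constant on $\A\setminus\{H\}$.
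\end{itemize}
\end{lemma}

\pf (1) Apply the definition to $\B=\{H,K\}$, and count dimensions.

(2) The rule $\alpha_L\mapsto c_L\alpha_L$ defines an endomorphism of $V^*/\CC\alpha_H$. If it has two eigenvalues, then $\A\setminus\{H\}=\B\sqcup\B'$, with nonempty parts whose spans are independent modulo $\alpha_H$. By (1) we have $|\A|\ge5$, so we may assume $|\B'|\ge2$. The partition $(\B\cup\{H\})\sqcup\B'$ then violates $3$-connectedness. \epf

\section{Vanishing theorem for taut arrangements}

We write a character of $G$ as $a\in\{0,\ldots,n-1\}^\A$ with $\sum a_H=kn$ for an integer $k$. An eigenvector of $G$ has \textbf{type} $a$ if it transforms like $u^a=\prod u_H^{a_H}$. Thus a rational function of type $a$ is $u^a$ times a homogeneous rational function of degree $-k$ on $V$.

In this section we fix $a\ne0$. Then $k\ge1$ and $|\supp a|\ge2$. Put
$$
\C:=\{\text{circuits }C\mid |C|<n,\ W_{\supp a}\not\subset W_C\}.
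$$
For $C\in\C$, the variety $Z(C)$ is a smooth Fermat hypersurface with ample canonical bundle. The flat spanned by $C$ is connected. So by Theorem \ref{wonderful}(1), the $u_K$ with $K\in C$ define a surjective morphism $f_C:Y\to Z(C)$.

\begin{lemma}\label{persist}
For $C\in\C$, the space $H^1(Y,f_C^*T_{Z(C)})$ has no nonzero element of type $a$.
\end{lemma}

\pf Write $f=f_C$ and $B=Z(C)$. Put $b=\dim B$ and $e=\dim Y-b\ge1$. Let $F$ be the flat spanned by $C$, and let $G_F\subset G$ be the subgroup fixing all $u_K/u_L$ with $K,L\in F$. Since $\supp a\not\subset F$, the character $a$ is nontrivial on $G_F$. So it suffices to show that $G_F$ acts trivially on the dual space $H^{b+e-1}(Y,\omega_Y\otimes f^*\Omega_B^1)$.

By Theorem \ref{positive}, $R^jf_*\omega_Y=0$ for $j>e$. Hence only two terms of the Leray spectral sequence contribute, namely
$$
H^b(B,R^{e-1}f_*\omega_Y\otimes\Omega^1_B)
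\quad\text{and}\quad
H^{b-1}(B,R^ef_*\omega_Y\otimes\Omega^1_B).
$$
The first is dual to $\Hom(R^{e-1}f_*\omega_{Y/B},T_B)$, which vanishes by Theorems \ref{positive} and \ref{stable}.

For the second, factor $f$ as $Y\to Z(F)\to B$, the last map being finite. Let $\Lambda$ be the closure of a general fiber of the projection $\P(V)\dashrightarrow\P(W_F^*)$. The members of $F$ cut out one hyperplane of $\Lambda$, and the members of $\A\setminus F$ cut out pairwise distinct other hyperplanes. A general fiber of $Y\to Z(F)$ is birational to the Kummer covering of $\Lambda$ along these hyperplanes, so it is irreducible.

Thus $G_F$ preserves each component of a general fiber of $f$. By duality on the fiber, it acts trivially on $R^ef_*\omega_Y$ at the generic point. This sheaf is torsion-free, so the action on it is trivial. \epf

For the rest of this section, assume the hypotheses of Theorem \ref{vanish}. Choose $H\in\supp a$, with $a_H=n-1$ if this is possible. A circuit with at most $c$ elements which avoids a pair in $\supp a$ belongs to $\C$. So tautness and Lemma \ref{three}(1) give
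\begin{equation}\label{span}
R(\A\setminus\{H\})=\langle r^C\mid C\in\C,\ H\notin C\rangle,\qquad
R(\A)=\langle r^C\mid C\in\C\rangle.
\end{equation}

Let $\xi\in H^1(Y,T_Y)$ have type $a$. On a $G$-stable affine cover $\{U_i\}$, represent it by a cocycle $\zeta_i-\zeta_j$, where the $\zeta_i$ are rational vector fields of type $a$. By Lemma \ref{persist}, for each $C\in\C$ there is a rational section $s_C$ of $f_C^*T_{Z(C)}$ of type $a$ such that $df_C(\zeta_i)-s_C$ is regular on $U_i$ for all $i$.

For $K,L\in C$ put $\varphi^C_{KL}:=\omega_{KL}(s_C)$. Then
\begin{equation}\label{linear}
\varphi^C_{KL}+\varphi^C_{LM}=\varphi^C_{KM},\qquad
\sum_{K\in C}r^C_K\alpha_K\varphi^C_{KL}=0 .
\end{equation}
Moreover, locally on $U_i$ there are regular sections $m_K,m_L$ of $\OO(1)$ with
\begin{equation}\label{poles}
\omega_{KL}(\zeta_i)-\varphi^C_{KL}=\frac{m_K}{u_K}-\frac{m_L}{u_L}.
\end{equation}

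We want one vector field which induces all the $s_C$. Let $\Gamma$ be the bipartite incidence graph with vertex set $\A\sqcup\C$. For a closed walk $\gamma=(K_0,C_1,K_1,\ldots,C_t,K_t=K_0)$ in $\Gamma$, put
$$
g_\gamma:=\sum_{j=1}^t\varphi^{C_j}_{K_{j-1}K_j}.
$$
By \eqref{linear}, the rule $\gamma\mapsto g_\gamma$ defines a homomorphism on $H_1(\Gamma,\mathbb Z)$.

\begin{lemma}\label{shape}
Assume that $g_\gamma\ne0$.
\begin{itemize}
\item[(1)] We have $g_\gamma=u^aP/\prod_{K\in J}\alpha_K$. Here $J$ consists of vertices $K$ of $\gamma$ with $a_K=n-1$, and $P$ is a form of degree $|J|-k$ on $V$ which is divisible by no $\alpha_K$ with $K\in J$.
\item[(2)] For every flat $F$ of rank two,
$$
\nu_F:=1+\sum_{L\in F}a_L+n\mult_FP-n|J\cap F|\ \ge\ 0,
$$
where $\mult_FP$ is the multiplicity of $P$ along $\bigcap_{L\in F}L$.
\item[(3)] If $F$ has rank two and $K\in J\cap F$, then $\sum_{L\in F\setminus\{K\}}a_L\equiv0$ or $1\pmod n$.
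\end{itemize}
\end{lemma}

\pf The terms $\omega_{KL}(\zeta_i)$ cancel along $\gamma$. So by \eqref{poles}, $g_\gamma$ is locally a sum of terms $m_K/u_K$, with $m_K$ regular and $K$ a vertex of $\gamma$. Since $g_\gamma$ has type $a$, this gives (1).

For (2), take general points $p\in\bigcap_{L\in F}L$ and $q\in V$, and lift the arc $s\mapsto p+s^nq$ to $Y$. Along this arc $u_L$ has order one for $L\in F$, and order zero otherwise. So $g_\gamma$ has order at least $-1$. By (1) its order is $\nu_F-1$.

For (3), sum over the flats $F$ of rank two containing $K$. The sets $F\setminus\{K\}$ partition $\A\setminus\{K\}$, and $a_K=n-1$. Also $\sum_F\mult_FP\le\deg P$, because $P|_K\ne0$. Hence
$$
\sum_F\nu_F=1+n\Big(k-|J|+\sum_F\mult_FP\Big)\le1.
$$
So each $\nu_F$ is $0$ or $1$. It is congruent to $\sum_{L\in F\setminus\{K\}}a_L$ modulo $n$. \epf

\begin{prop}\label{walk}
If $H$ is not a vertex of $\gamma$, then $g_\gamma=0$.
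\end{prop}

\pf Suppose not, and take a shortest counterexample $\gamma$. Its vertices $K_1,\ldots,K_t$ are distinct. Let $J$ be as in Lemma \ref{shape}. Since $|J|\ge k\ge1$, our choice of $H$ gives $a_H=n-1$. As $H\notin J$, we obtain
\begin{equation}\label{count}
n|J|\ge nk\ge(n-1)(|J|+1).
\end{equation}
Therefore $|J|\ge n-1$, and then $k\ge n-1\ge3$.

\smallskip
\emph{Case 1: $\supp a$ has rank at least three.}
Then $\C$ contains every circuit with three elements. Let $K,L\in J$ be distinct, and let $F$ be the flat which they span. By Lemma \ref{shape}(3), $F\ne\{K,L\}$. So $K$ and $L$ lie in a common member of $\C$. They must be consecutive on $\gamma$, since otherwise this circuit would split $\gamma$ into two shorter closed walks.

Thus $|J|\le3$. Now \eqref{count} forces $n=4$, $|J|=3$ and $\supp a=J\cup\{H\}$. By Lemma \ref{shape}(3), the set $F\setminus\{K\}$ must contain all three other elements of $\supp a$. This contradicts the assumption on the rank.

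\smallskip
\emph{Case 2: $\supp a$ lies in a flat $F$ of rank two.}
We show that $g_\delta=0$ for every closed walk $\delta$. Choose a basis $y,z$ of $W:=W_F$ such that $\alpha_K$ is proportional to $y-p_Kz$ for each $K\in F$.

If $g_\delta\ne0$, then Lemma \ref{shape}(2) gives $\mult_FP\ge\deg P$, so $P\in\CC[y,z]$. Hence, for every $\delta$, the function $g_\delta/u^a$ depends only on $y,z$, and at $z=1$ it equals $\sum_{K\in F}c_K(\delta)/(y-p_K)$ for some constants $c_K(\delta)$. It vanishes to order at least $k\ge3$ at $y=\infty$, so $\sum c_K(\delta)=\sum c_K(\delta)p_K=0$. Thus the classes
$$
\rho_K:=c_K\cdot(y-p_Kz)\in H^1(\Gamma,\CC\alpha_K)\qquad(K\in F)
$$
have sum zero in $H^1(\Gamma,W)$.

The class $\rho_K$ vanishes on the closed walks which miss $K$. So it is represented by a cochain supported on the edges at $K$. The sum of these cochains is the coboundary of a function $w:\A\sqcup\C\to W$. For $K\in C\in\C$, we therefore have $w(C)-w(K)\in\CC\alpha_K$, and $w(C)=w(K)$ if $K\notin F$.

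In particular $\sum_Kr^C_K\,\alpha_K\wedge w(K)=0$ for all $C\in\C$. By \eqref{span}, there is a linear map
$$
\lambda:V^*\to\wedge^2V^*\quad\text{with}\quad\lambda(\alpha_K)=\alpha_K\wedge w(K)\quad(K\in\A).
$$
It induces a map $V^*/W\to(V^*/W)\otimes W$ which sends $\overline{\alpha}_K$ to $\overline{\alpha}_K\otimes w(K)$. Hence the level sets of $w$ on $\A\setminus F$ have independent spans modulo $W$.

Let $\B$ be such a level set, with value $w_0$. Then $W_\B\cap W_{\A\setminus\B}\subset W$. By $3$-connectedness this intersection is nonzero, so $|\B|\ge2$, and so the intersection is all of $W$. It follows that $\lambda(\alpha)=\alpha\wedge w_0$ for all $\alpha\in W$. This determines $w_0$, so $w$ is constant on $\A\setminus F$.

Every $C\in\C$ meets $\A\setminus F$, so $w$ is constant on $\C$ as well. The cochain representing $\rho_K$ thus takes the same value on all edges at $K$, and $\rho_K=0$. Hence every $g_\delta$ vanishes, a contradiction. \epf

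\noindent\textbf{Proof of Theorem \ref{vanish}}.
We must show that $\xi=0$. By Proposition \ref{walk}, there are rational functions $\varphi_K$, $K\ne H$, such that $\varphi^C_{KL}=\varphi_K-\varphi_L$ for all $C\in\C$ and $K,L\in C\setminus\{H\}$. By \eqref{span} and \eqref{linear}, they satisfy \eqref{tuple} for $\B=\A\setminus\{H\}$. So they define a rational vector field $\zeta$.

The forms $\omega_{KL}$ with $K,L\in C\setminus\{H\}$ span the generic cotangent space of $Z(C)$. Hence $df_C(\zeta)=s_C$ for every $C\in\C$. Replacing $\zeta_i$ by $\zeta_i-\zeta$, we may assume that all $\varphi^C_{KL}$ vanish.

Let $M\in\A$, and let $(c_L)$ be the indicator function of a component of $\Gamma\setminus\{M\}$. It is constant on each $C\setminus\{M\}$, so $\sum r^C_Lc_L\alpha_L\in\CC\alpha_M$ for all $C\in\C$. By \eqref{span} and Lemma \ref{three}(2), the graph $\Gamma\setminus\{M\}$ is connected. By \eqref{span}, $M$ also lies in some member of $\C$.

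Now add \eqref{poles} along paths. On $U_i$, all $\omega_{KL}(\zeta_i)$ are regular off the boundary. Along $E_{\{M\}}$ they are regular if $K,L\ne M$, and they have at most a simple pole otherwise. By Lemma \ref{regular}, $\zeta_i$ is regular on $U_i\setminus E$.

The $\zeta_i$ therefore define a global section of $T_Y(*E)/T_Y$. This section is zero by Lemma \ref{nopole}. So $\zeta_i$ is regular on $U_i$, and $\xi=0$. \epf

\section{Kuranishi spaces and tautness}

By Lemma \ref{novector}, $H^0(Y,T_Y)=0$. So the Kuranishi family of $Y$ is universal, and $G$ acts on $\Def(Y)$. The fixed subspace $\Def(Y)^G$ classifies the equivariant deformations.

The realization scheme is the stratum of the Grassmannian on which the same Pl\"ucker coordinates vanish as for $\A$, divided by the free action of the torus. So the tangent space of $\Def(\A)$ is
\begin{equation}\label{tangent}
\frac{\{\rho\in\Hom(R(\A),V^*)\mid\rho(r^C)\in W_C\text{ for all circuits }C\}}
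{\{\,r\mapsto\sum_Lr_Lc_L\alpha_L\mid(c_L)\in\CC^\A\}}.
\end{equation}

\begin{prop}\label{equivariant}
The morphism $h$ is an isomorphism onto $\Def(Y)^G$.
\end{prop}

\pf It suffices to work with formal germs. Let $S$ be a local Artinian $\CC$-algebra. In a deformation of $\A$ over $S$, each subset spans a free direct summand of unchanged rank. So the blow-ups and root extractions of \S2 can be performed over $S$. This defines $h$, with values in $\Def(Y)^G$.

Conversely, let $Y_S$ be an equivariant deformation. The action is locally linearizable, so $X_S=Y_S/G$ is a deformation of $X$, and the branch divisors $D_{F,S}$ deform the $D_F$. Since $H^1(X,\OO_X)=0$, the divisors $\sum_{F\ni H}D_{F,S}$ are cut out by sections $\widetilde\alpha_H$ of a single line bundle lifting $\OO_X(1)$. The module of sections of this bundle is free of rank $\ell$.

For a connected flat $F\ne\A$, the bundle $\OO_X(1)(-\sum_{F'\supset F}D_{F'})$ is the pull-back of the hyperplane bundle of $\P(W_F^*)$. By Theorem \ref{wonderful}(1), it has $H^0=W_F$ and $H^1=0$. So the $\widetilde\alpha_H$ with $H\in F$ span a free direct summand of rank $\dim W_F$. Thus the $\widetilde\alpha_H$ define a point of $\Def(\A)$. We obtain $q:\Def(Y)^G\to\Def(\A)$ with $q\circ h=\mathrm{id}$.

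It remains to bound the tangent space of $\Def(Y)^G$. Since $H^1(X,\OO_X)=0$, a class in $H^1(X,T_X(-\log D))$ is represented by the differences $\varphi^i-\varphi^j$ of local tuples of regular functions. Then $\rho(r):=\sum r_L\alpha_L\varphi^i_L$ is a global section of $\OO_X(1)$, and $\rho(r^C)\in W_C$ by the previous paragraph. If $\rho(r)=\sum r_Lc_L\alpha_L$ for all $r$, then the tuples $(\varphi^i_L-c_L)$ satisfy \eqref{tuple}, and the class is zero. Hence $H^1(Y,T_Y)^G$ embeds in \eqref{tangent}.

Since $dh$ is injective, it follows that $dh$ and $dq$ are bijective. So $q$ is a closed embedding with a section, hence an isomorphism. \epf

\begin{prop}\label{converse}
If $\A$ is $3$-connected and not taut, then $G$ acts nontrivially on $H^1(Y,T_Y)$.
\end{prop}

\pf There are distinct $H,K\in\A$ and a vector $v\in\CC^\A$ with $v_H=0$, which is orthogonal to $r^C$ for all $C$ avoiding $(H,K)$, but not to $R(\A\setminus\{H\})$.

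For $p\in X$, let $U_p$ be an affine neighborhood meeting $D_F$ only for $F\in\N_p$. Let $\B_p$ be the union of the sets $F\setminus\{H\}$ with $F\in\N_p$ and $\{H,K\}\not\subset F$. By Theorem \ref{wonderful}(3), $R(\B_p)$ is spanned by circuits avoiding $(H,K)$. So there is $x_p\in V$ with $\alpha_L(x_p)=v_L$ for all $L\in\B_p$. Put
$$
\varphi^p_L:=(\alpha_L(x_p)-v_L)\,\frac{\alpha_H}{\alpha_L}\qquad(L\in\A).
$$
These functions are regular on $U_p$, because for $L\notin\B_p$ every member of $\N_p$ containing $L$ contains $H$. For all $r\in R(\A)$, they satisfy
\begin{equation}\label{defect}
\sum_Lr_L\alpha_L\varphi^p_L=-\langle v,r\rangle\,\alpha_H .
\end{equation}
Hence $\kappa_{pp'}:=\varphi^p-\varphi^{p'}$ is a logarithmic vector field on $U_p\cap U_{p'}$.

Let $\sigma:=u_K/u_H$. We claim that $\sigma\kappa_{pp'}$ is regular over $U_p\cap U_{p'}$. The function $\sigma$ has simple poles along the $E_F$ with $H\in F$ and $K\notin F$, and no other poles. Let $F\in\N_p\cap\N_{p'}$ be such a flat. The entries of $\kappa_{pp'}$ indexed by $L\notin F$ vanish along $E_F$. If $F\ne\{H\}$, then the entries indexed by $F$ are zero, because $F\setminus\{H\}$ spans $W_F$. In both cases Lemma \ref{regular} proves the claim. So $\sigma\kappa$ defines a class in $H^1(Y,T_Y)$ of the same nontrivial type as $\sigma$.

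Suppose that this class vanishes, say $\sigma\kappa_{pp'}=\zeta_p-\zeta_{p'}$ with $\zeta_p$ regular and of that type. The functions $\omega_{LM}(\zeta_p/\sigma)$ are $G$-invariant. Their poles lie along the boundary and have order at most $2<n$, so they are regular. Therefore the functions $\varphi^p_L-\varphi^p_M-\omega_{LM}(\zeta_p/\sigma)$ glue to constants $c_L-c_M$.

By \eqref{tuple} and \eqref{defect}, $\sum r_Lc_L\alpha_L=-\langle v,r\rangle\alpha_H$ for all $r\in R(\A)$. By Lemma \ref{three}(2), $c_L$ is constant on $\A\setminus\{H\}$. So $v$ is orthogonal to $R(\A\setminus\{H\})$, a contradiction. \epf

\noindent\textbf{Proof of Theorem \ref{main}}.
A finite group acts trivially on a complete local $\CC$-algebra if and only if it acts trivially on the tangent space. So (2) and (3) are equivalent by Proposition \ref{equivariant}. Proposition \ref{converse} gives $(2)\Rightarrow(1)$. Theorem \ref{vanish} with $c=\ell$ gives $(1)\Rightarrow(2)$. \epf

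\section{Rigid arrangements}

\begin{prop}\label{rigidtaut}
A rigid $3$-connected arrangement is taut.
\end{prop}

\pf Fix $H\in\A$. Let $v\in\CC^\A$, with $v_H=0$, be orthogonal to every $r^C$ such that $\alpha_H\notin W_C$. It suffices to show that $v$ is orthogonal to $R(\A\setminus\{H\})$.

Consider the forms $\alpha_L+tv_L\alpha_H$, and let $\B\subset\A$. If $\alpha_H\in W_\B$, then the new forms indexed by $\B$ still lie in $W_\B$. Otherwise they still satisfy all relations in $R(\B)$. So no rank increases, and for small $t$ the matroid is unchanged.

By rigidity this curve in $\Def(\A)$ is constant. Its tangent vector $r\mapsto\langle v,r\rangle\alpha_H$ is therefore zero in \eqref{tangent}. That is, $\langle v,r\rangle\alpha_H=\sum r_Lc_L\alpha_L$ for some $(c_L)$ and all $r\in R(\A)$. By Lemma \ref{three}(2), the right-hand side vanishes on $R(\A\setminus\{H\})$. \epf

\noindent\textbf{Proof of Corollary \ref{rigid}}.
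By Proposition \ref{equivariant}, $\Def(\A)$ is a closed subspace of $\Def(Y)$. So both kinds of rigidity pass from $Y$ to $\A$. If $\A$ is rigid, then $\Def(\A)\simeq\Def(Y)$ by Proposition \ref{rigidtaut} and Theorem \ref{main}.

Now let $\ell=3$ and $|\A|\ge6$, and suppose that $\A$ is not $3$-connected. Then $\A$ is a union of two pencils. If one pencil has at least four lines, their cross-ratio can be varied. Otherwise $\A$ consists of two disjoint triples, and we can vary the cross-ratio of one triple with the line joining the two centers. In both cases $\A$ is not rigid, which proves the last assertion. \epf

\noindent\textbf{Proof of Corollary \ref{braid}}.
The matroid of $\A$ is that of the complete graph on $\ell+1$ vertices, so $\A$ is $3$-connected. Deleting an edge $H$ leaves a chordal graph, whose cycle space is spanned by its triangles. The span of such a triangle does not contain $\alpha_H$. Hence $\A$ is $3$-taut. By Theorems \ref{vanish} and \ref{main}, $\Def(Y)\simeq\Def(\A)$ for all $n\ge4$.

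Over any local base, a realization of $\A$ can be normalized to the forms $x_i$ and $x_i-c_{ij}x_j$ for $i<j$, with $c_{1j}=1$. The triangles then force $c_{ij}=1$ for all $i<j$. So $\Def(\A)$ is a reduced point. \epf

\end{document}
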